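\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\br}{\bar r}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{A determinant proof of the Gorenstein criterion for normal tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Let $I=I_Z$ be an integrally closed $\m$-primary ideal of a Gorenstein normal surface singularity $(A,\m)$, with normal reduction number $r\ge 2$ and Cohen-Macaulay normal tangent cone $\ol G(I)$. Okuma, Watanabe and Yoshida showed that $\ol G(I)$ is Gorenstein exactly when $(r-1)Z^2+K_XZ=0$. We give a short proof of their theorem by showing that $-(r-1)Z^2-K_XZ$ is the order of vanishing of a Gram determinant.
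\end{abstract}

\maketitle

\section*{Introduction}

In this paper $(A,\m)$ is an excellent normal local domain of dimension two which contains its residue field $k$, and $k$ is algebraically closed. We fix an integrally closed $\m$-primary ideal $I$ and a resolution $X\to\Spec A$ on which $I\cO_X=\cO_X(-Z)$ for a cycle $Z$. As usual, this is expressed by writing $I=I_Z$. For a minimal reduction $Q$ of $I$, the \emph{normal reduction number} and the \emph{normal tangent cone} of $I$ are
\[
\br(I)=\min\{r\ge 1 \mid \ol{I^{n+1}}=Q\ol{I^n}\text{ for all } n\ge r\},
\qquad
\ol G(I)=\bigoplus_{n\ge0}\ol{I^n}/\ol{I^{n+1}}.
\]
The number $\br(I)$ is finite and does not depend on $Q$ (\cite{Re}, \cite{Hu}).

Ooishi \cite[1.6]{Oo} proved that a Cohen-Macaulay associated graded ring of an $\m$-primary ideal in a Gorenstein ring is Gorenstein when its $h$-vector is symmetric; see also \cite{Ia} for the Artinian case. Versions for filtrations are due to Heinzer, Kim and Ulrich \cite[Section 4]{HKU} and to Bhat et al.\ \cite[Theorem 2.1]{BDM}, and criteria involving Hilbert coefficients are studied in \cite{HJ} and \cite{BDM}. Okuma, Watanabe and Yoshida found that, for $\ol G(I)$, one equation between intersection numbers is enough. They treated \emph{elliptic ideals}, those with $\br(I)=2$, in \cite{OWY3}, and the general case in \cite{OWY4}. Their proof arrives at the equation after a computation with several sums, which suggests the following.

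\medskip\noindent
{\bf Question.} What does the integer $(r-1)Z^2+K_XZ$ measure?

\medskip
Our answer gives a short proof of their result, which reads as follows. The equivalence of its first three conditions goes back to \cite{HKU}.

\medskip\noindent
{\bf Theorem (see Theorem \ref{Main} and Corollary \ref{Powers}).}
Suppose that $A$ is Gorenstein, $\ol G(I)$ is Cohen-Macaulay and $r=\br(I)\ge2$. Write $L_n=Q+\ol{I^n}$. Each of the following statements implies the others.
\begin{enumerate}
\item The ring $\ol G(I)$ is Gorenstein.
\item $Q:L_n=L_{r+1-n}$ for $1\le n\le r$.
\item $\ell_A(A/L_n)+\ell_A(A/L_{r+1-n})=e_0(I)$ for $1\le n\le\lceil r/2\rceil$.
\item $(r-1)Z^2+K_XZ=0$.
\end{enumerate}
If they hold, then $\ell_A(A/I)=\ell_A(\ol{I^r}/Q\ol{I^{r-1}})\le p_g(A)+2-r$, and $\ol{I^{r-1}}$ is an elliptic ideal whose normal tangent cone is Gorenstein.

\medskip
The idea is this. The ring $\ol G(I)$ is free over a polynomial ring in two variables, with a basis in degrees $d_1,\dots,d_e$. Counting monomials shows that (4) means $\sum(r-2d_i)=0$. The Gram matrix of the socle pairing of $A/Q$ extends to a matrix $M(t)$ over $k[t]$ such that $M(0)$ is nonsingular exactly when $\ol G(I)$ is Gorenstein. Rescaling rows and columns gives
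\[
\det M(t)=t^{\sum(r-2d_i)}\det M(1),
\]
and (1)$\Leftrightarrow$(4) follows in both directions at once.

This identity replaces the partial-sum inequalities, the degree-by-degree study of the socle, and the two summations split by the parity of $r$ in \cite[Section 2]{OWY4}. We also do without the Valabrega-Valla criterion and the formulas expressing $\ell_A(\ol{I^{n+1}}/Q\ol{I^n})$ and $\br(I)$ through cohomology. With \cite{OWY4} we share the Riemann-Roch formula, the passage to an Artinian reduction, and the duality giving (2)$\Leftrightarrow$(3). The free basis is the classical Hironaka decomposition (cf.\ \cite{St}), and the rescaling is the familiar way to find the degree of a discriminant.

Section 1 collects three elementary lemmas, and Section 2 proves the theorem. In Section 3 we illustrate the method on Brieskorn hypersurfaces.

\section{Preliminaries}

We write $F_n=\ol{I^n}$ for $n\ge1$ and $F_n=A$ for $n\le0$, and we put
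\[
G=\ol G(I),\qquad r=\br(I),\qquad Q=(f,g),\qquad L_n=Q+F_n .
\]
Lengths of $A$-modules are dimensions over $k$.

\subsection{Riemann-Roch formula}

Recall that $F_n=H^0(X,\cO_X(-nZ))$ for $n\geq 0$, and that $\chi(D):=\chi(\cO_D)=-(D^2+K_XD)/2$ for every cycle $D>0$ (see \cite{Li}). Put $q_n=\dim_kH^1(X,\cO_X(-nZ))$, so that $q_0=p_g(A)$ is the geometric genus. The next formula is due to Kato \cite{Ka}. It is well known, as is the bound on $q_n$, and we include the short proof.

\begin{lem}\label{RR}
For $n\ge1$ we have $0\le q_n\le p_g(A)$ and
\[
\ell_A(A/F_n)=-\frac{n^2Z^2+nK_XZ}{2}+p_g(A)-q_n .
\]
\end{lem}

\begin{proof}
The fibers of $X\to\Spec A$ have dimension at most one, so $H^2$ vanishes on coherent sheaves. The formula is the alternating sum of lengths in
\[
0\to A/F_n\to H^0(\cO_{nZ})\to H^1(\cO_X(-nZ))\to H^1(\cO_X)\to H^1(\cO_{nZ})\to0 .
\]
As $k$ is infinite, some $h\in I$ generates $\cO_X(-Z)$ at the generic point of every exceptional curve. The cokernel of $h^n\colon\cO_X\hookrightarrow\cO_X(-nZ)$ then has support finite over $\Spec A$, hence affine, so its $H^1$ is zero. Thus $q_n\le q_0$.
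\end{proof}

\subsection{Normal tangent cones}

Let $f^*,g^*\in G_1$ be the classes of $f,g$. The two-dimensional ring $G$ is generated over $P=k[f^*,g^*]$ by $G_0,\dots,G_r$. So $P$ is a polynomial ring, and by the Auslander-Buchsbaum formula $G$ is Cohen-Macaulay if and only if it is a free $P$-module (see \cite{BH}).

Assume that this is so. Choose $x_i\in F_{d_i}$ $(1\le i\le e)$ whose classes $x_i^*\in G_{d_i}$ form a $P$-basis of $G$. We call $f^ug^vx_i$ $(u,v\ge0)$ a \emph{monomial} of \emph{weight} $u+v+d_i$. Freeness says that the monomials of weight $n$ give a $k$-basis of $F_n/F_{n+1}$. Therefore, for $0\le n\le N$,
\begin{equation}\label{basis}
\text{the monomials of weight in $[n,N)$ give a $k$-basis of $F_n/F_N$.}
\end{equation}

\begin{lem}\label{Split}
Let $G$ be Cohen-Macaulay and $n\ge0$. The $x_i$ with $d_i\ge n$ give a $k$-basis of $F_n/QF_{n-1}$, and also of $L_n/Q$. In particular,
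\[
e=\ell_A(A/Q)=e_0(I),\qquad r=\max\{1,d_1,\dots,d_e\}.
\]
\end{lem}

\begin{proof}
Take $N$ so large that $N>d_i$ for all $i$ and $F_N=QF_{N-1}\subset QF_{n-1}$. Applying \eqref{basis} to $F_{n-1}$, we see that $QF_{n-1}=fF_{n-1}+gF_{n-1}$ is spanned modulo $F_N$ by the monomials of weight in $[n,N)$ with $u+v>0$. The remaining members of the basis \eqref{basis} are the $x_i$ with $d_i\ge n$, so these give a basis of $F_n/QF_{n-1}$. They span $L_n/Q$, and they are independent there by the case $n=0$. The last two assertions follow, since $A$ is Cohen-Macaulay and $Q$ is a parameter ideal.
\end{proof}

\subsection{The socle pairing}

\begin{lem}\label{Pairing}
Let $C$ be a finite-dimensional local $k$-algebra, and let $\lambda\colon C\to k$ be a linear form that is not identically zero on $\Soc C$. Then $C$ is Gorenstein if and only if the pairing $(x,y)\mapsto\lambda(xy)$ is nondegenerate. In that case the orthogonal complement of an ideal $J$ is $0:J$.
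\end{lem}

\begin{proof}
The kernel of the pairing is an ideal, so it is zero if and only if it meets $\Soc C$ trivially. It meets $\Soc C$ in the hyperplane $\Soc C\cap\ker\lambda$, which is zero exactly when $\dim_k\Soc C=1$. Finally, $x$ is orthogonal to $J$ if and only if $xJ$ lies in the kernel of the pairing.
\end{proof}

\section{Gorensteinness of normal tangent cones}

In this section $A$ is Gorenstein, $G$ is Cohen-Macaulay, and $r\ge2$. We prove the theorem of \cite{OWY4} in the following form.

\begin{thm}\label{Main}
Under these assumptions, the following are equivalent.
\begin{enumerate}
\item $G$ is Gorenstein.
\item $Q:L_n=L_{r+1-n}$ for $1\le n\le r$.
\item $\ell_A(A/L_n)+\ell_A(A/L_{r+1-n})=e_0(I)$ for $1\le n\le\lceil r/2\rceil$.
\item $(r-1)Z^2+K_XZ=0$, that is, $(r-2)Z^2=2\chi(Z)$.
\end{enumerate}
If they hold, then $\ell_A(A/I)=\ell_A(F_r/QF_{r-1})$ and $\binom r2\ell_A(A/I)\le p_g(A)$. In particular, $\ell_A(A/I)\le p_g(A)+2-r$.
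\end{thm}

Keep the $x_i$ and $d_i$ of Section 1. By Lemma \ref{Split} the largest $d_i$ is $r$. Put
\[
\delta=\sum_{i=1}^e(r-2d_i).
\]
The first step amounts to the known computation of the normal Hilbert coefficients (cf.\ \cite[Theorem 3.2]{OWY1}).

\begin{lem}\label{Count}
We have $e=-Z^2$, $\ \delta=-(r-1)Z^2-K_XZ$, and $\sum_i\binom{d_i}2\le p_g(A)$.
\end{lem}

\begin{proof}
For $n\ge r$, counting the monomials of weight less than $n$ gives
\[
\ell_A(A/F_n)=\sum_i\binom{n+1-d_i}2=\frac e2\,n^2-\frac n2\sum_i(2d_i-1)+\sum_i\binom{d_i}2 .
\]
Compare this with Lemma \ref{RR}. Since $q_n$ is bounded, $e=-Z^2$ and $\sum(2d_i-1)=K_XZ$. Hence $\delta=(r-1)e-K_XZ$ and $\sum\binom{d_i}2=p_g(A)-q_n\le p_g(A)$.
\end{proof}

The second step is the determinant.

\begin{prop}\label{Det}
We have $\delta\ge0$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is Gorenstein.
\item[(b)] The sequences $(d_i)$ and $(r-d_i)$ agree up to order.
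\item[(c)] $\delta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a linear form $\lambda$ on the Gorenstein ring $A/Q$ which is nonzero on the socle, and consider the $e\times e$ matrix
\[
M(t)=\bigl(\lambda(x_ix_j)\,t^{\,r-d_i-d_j}\bigr).
\]
Its entries lie in $k[t]$, because $x_ix_j\in F_{r+1}\subset Q$ when $d_i+d_j>r$. By Lemmas \ref{Split} and \ref{Pairing}, $\det M(1)\ne0$. Taking $t^{r-d_i}$ out of the $i$-th row and $t^{-d_j}$ out of the $j$-th column, we obtain
\begin{equation}\label{det}
\det M(t)=t^{\delta}\det M(1).
\end{equation}
So $\delta\ge0$, and (c) holds if and only if $\det M(0)\ne0$.

Next, $G$ is Gorenstein if and only if its Artinian reduction $B=G/(f^*,g^*)G$ is. The $x_i^*$ form a $k$-basis of $B$, and the top component is $B_r=F_r/QF_{r-1}$. By Lemma \ref{Split}, the natural map identifies $B_r$ with $L_r/Q$. Define $\lambda_0\colon B\to k$ to be $\lambda$ on $B_r$ and zero in the other degrees. Then
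\[
M(0)=\bigl(\lambda_0(x_i^*x_j^*)\bigr).
\]
The nonzero ideal $L_r/Q$ contains $\Soc(A/Q)$. Viewed in $B_r$, this socle is killed by $\m$ and by all elements of positive degree, so it lies in $\Soc B$. Hence Lemma \ref{Pairing} applies to $\lambda_0$, and (a) also holds if and only if $\det M(0)\ne0$.

If $\det M(0)\ne0$, a nonzero term in its expansion gives a permutation $\pi$ with $d_{\pi(i)}=r-d_i$ for all $i$, which is (b). Summing over $i$ shows that (b) implies (c).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Main}$]
$(1)\Longleftrightarrow(4)$: Combine Lemma \ref{Count} and Proposition \ref{Det}.

\smallskip\noindent
$(1)\Longleftrightarrow(3)$: The equation in (3) is unchanged by $n\mapsto r+1-n$, so (3) asserts it for all $1\le n\le r$. By Lemma \ref{Split},
\[
\ell_A(A/L_n)=\#\{i\mid d_i<n\},\qquad
e-\ell_A(A/L_{r+1-n})=\#\{i\mid r-d_i<n\}.
\]
As $0\le d_i\le r$, condition (3) is a restatement of Proposition \ref{Det}(b).

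\smallskip\noindent
$(2)\Longleftrightarrow(3)$: We have $L_{r+1-n}\subset Q:L_n$ because $F_{r+1}\subset Q$. By Lemma \ref{Pairing}, $Q:L_n$ has colength $e-\ell_A(A/L_n)$. So the inclusion is an equality exactly when the equation in (3) holds for $n$.

\smallskip
Now assume these conditions. By Lemma \ref{Split} and Proposition \ref{Det}(b),
\[
\ell:=\ell_A(A/I)=\#\{i\mid d_i=0\}=\#\{i\mid d_i=r\}=\ell_A(F_r/QF_{r-1}).
\]
Lemma \ref{Count} then gives $p_g(A)\ge\binom r2\ell\ge(r-1)\ell\ge\ell+r-2$.
\end{proof}

The bound $\binom r2\ell\le p_g(A)$ should be compared with \cite[Theorem 2.9]{OWY2}, which gives $\binom r2\le p_g(A)$ here.

The same basis handles the ideals $F_m=\ol{I^m}$. The ``if'' part below is in \cite[Section 2]{OWY4}; for ordinary powers, see \cite{HRZ}.

\begin{cor}\label{Powers}
For every $m\ge1$, the ring $\ol G(F_m)$ is Cohen-Macaulay and $\br(F_m)=1+\lceil (r-1)/m\rceil$. It is Gorenstein if and only if $G$ is Gorenstein and $m$ divides $r-1$. In particular, if $G$ is Gorenstein, then $F_{r-1}$ is an elliptic ideal with Gorenstein normal tangent cone.
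\end{cor}

\begin{proof}
The ideal $F_m=I_{mZ}$ has minimal reduction $(f^m,g^m)$, and $\ol{(F_m)^n}=F_{mn}$. Each monomial is uniquely a product of powers of $f^m$ and $g^m$ with one of the monomials $f^ug^vx_i$, $0\le u,v<m$. By \eqref{basis}, the latter therefore give a basis of $\ol G(F_m)$ over $k[(f^m)^*,(g^m)^*]$, in degrees $\lfloor (u+v+d_i)/m\rfloor$. So $\ol G(F_m)$ is Cohen-Macaulay, and Lemma \ref{Split} gives
\[
\br(F_m)=\lfloor (r+2m-2)/m\rfloor=1+s,\qquad s=\lceil (r-1)/m\rceil\ge1 .
\]
By Theorem \ref{Main} and Lemma \ref{Count}, $\ol G(F_m)$ is Gorenstein if and only if
\[
s(mZ)^2+K_X(mZ)=-m\bigl((ms-r+1)e+\delta\bigr)
\]
vanishes. Since $ms\ge r-1$ and $\delta\ge0$, this means $ms=r-1$ and $\delta=0$.
\end{proof}

\section{The maximal ideal of a Brieskorn hypersurface}

When the $d_i$ are known, Proposition \ref{Det} decides the Gorenstein property directly. As an illustration, we recover the arithmetic criterion of \cite[Theorem 3.1]{OWY4} for $r\geq 2$.

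\begin{exam}
Let $A=k[[x,y,z]]/(x^a+y^b+z^c)$, where $2\le a\le b\le c$ and $abc\ne0$ in $k$. Take $I=\m$ and $Q=(y,z)$, and put $n_i=\lfloor ib/a\rfloor$. By \cite[Theorem 3.1]{OWY2}, $G$ is Cohen-Macaulay, $r=n_{a-1}=b-\lceil b/a\rceil$, and
\[
\ol{\m^n}=\sum_{i=0}^{a-1}x^iQ^{n-n_i}\qquad(Q^j=A\text{ for } j\le0).
\]
So the classes of $1,x,\dots,x^{a-1}$, in degrees $n_0,\dots,n_{a-1}$, generate $G$ over $P$. They form a basis, because the rank is $\ell_A(A/Q)=a$.

Assume $r\ge2$. For $0<i<a$, the sum $n_i+n_{a-i}$ is $b$ if $a\mid ib$, and $b-1$ otherwise. Hence $2\sum n_i=(a-1)(b-1)+\gcd(a,b)-1$, and
\[
\delta=ar-2\sum n_i=\rho-\gcd(a,b),\qquad\text{where } \rho\equiv b \pmod a,\quad 1\le\rho\le a.
\]
Thus $\ol G(\m)$ is Gorenstein if and only if $b\equiv\gcd(a,b)\pmod a$.

For $(a,b,c)=(3,5,5)$ the degrees are $0,1,3$. If $\lambda$ is the coefficient of $x^2$ in $A/Q=k[x]/(x^3)$, then $M(t)$ is antidiagonal with entries $1,t,1$. So $\det M(t)=-t$, and $\ol G(\m)$ is not Gorenstein.
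\end{exam}

\end{document}
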